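\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\du}{\widehat{\RR^k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\ol}{\overline{\lambda}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Wavelet transforms and Plancherel measure of semidirect products:\\
A proof by rank-one operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=\RR^k\rtimes H$, with $H$ a closed matrix group. F\"uhr and Mayer showed that
decomposing Lebesgue measure over the locally closed dual orbits with compact stabilizer
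yields the Plancherel measure and the Duflo--Moore operators on the corresponding part of
$\widehat G$. Thus the Calder\'on condition is an instance of the abstract admissibility
condition. We give a short proof of this theorem. One family of operators, of rank at most
one on the relevant part of $\widehat G$ and zero elsewhere, identifies both the Borel
structure and the measure. The argument needs no disintegration theorem, no uniqueness
theorem for direct integral decompositions and no abstract admissibility criterion. It also
removes an exceptional null set and a regularity hypothesis from the statement.
\end{abstract}

\section*{Introduction}

Since the work of Grossmann, Morlet and Paul \cite{GMP}, the admissibility condition for
wavelets has been understood as a statement about Duflo--Moore operators. Bernier and
Taylor \cite{BT} computed these operators for groups $G=\RR^k\rtimes H$ with open free dual
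orbits. For more general dilation groups $H$, admissible vectors were constructed by
Laugesen, Weaver, Weiss and Wilson \cite{LWWW} and by F\"uhr and Mayer \cite{FM}. A
measure-theoretic characterization of their existence was later found by F\"uhr \cite{F3}.

The main theorem of \cite{FM}, Theorem 3.3 there, explains these constructions in terms of
Plancherel theory; see also the monograph \cite{F2}. It concerns the union $\Omega$ of the
locally closed dual orbits with compact stabilizer, called $\Omega_{rc}$ in \cite{FM}.
Suppose that the regular representation of $G$ is type I and that the whole dual orbit space
is standard. The theorem says that, after removal of a null set, $\Omega/H$ is Borel
isomorphic to a subset of $\widehat G$. Moreover, when Lebesgue measure is decomposed over
the orbits, the measure on $\Omega/H$ is Plancherel measure, and the densities along the
orbits are the Duflo--Moore operators.

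The proof in \cite{FM} has three stages. Glimm's theorem, an abstract disintegration and a
study of Radon--Nikodym derivatives produce the measures. A weakly admissible vector and
Mackey's uniqueness theorem for direct integral decompositions then give the Borel
isomorphism and the measure class. Finally the normalization is deduced from the abstract
admissibility criterion of \cite{F1}, which can also be obtained from a Plancherel inversion
theorem \cite{AFK}. Another approach is the theory of Kleppner and Lipsman \cite{KL}. It
assembles the Plancherel measures of all the stabilizers, and in the non-unimodular case it
determines only the measure class.

Our purpose is to replace these stages by direct calculations. The first becomes an explicit
formula. For the other two we take a suitably small set $B$ of frequencies, compress the
dilations by the spectral projection of $B$, and integrate over $H$. In an irreducible
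representation the result vanishes unless the representation is one of those we are looking
for, and then it has rank at most one. The Plancherel formula for this operator field is
the desired equality of measures. From representation theory we import, apart from textbook
generalities, the Plancherel theorem and Mackey's description of the irreducible
representations over one orbit. Both are used in \cite{FM} as well. No result of \cite{FM}
is assumed.

Several ingredients are borrowed. Covering $\Omega$ with the help of balls, and dilating the
pieces of a wavelet to make it square-integrable, are ideas from \cite{LWWW,FM}. Thin sets
go back to Palais \cite{Pa}. The construction of quotient measures from a cut-off function
is classical \cite{Bo}, and the calculation in Lemma \ref{dec} is essentially one made in
\cite[Section 4.1]{F3}. Our operators are variants of the cut-off projection of a proper
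action \cite{Tu}, and are related to the projections of \cite{GKT}. For proper actions it is
known that the cut-off projection detects the trivial representations of the stabilizers
\cite[Proposition 3.11]{EE}. The contribution of this paper is the use of such operators to
prove the theorem of F\"uhr and Mayer.

There are three sections. The first constructs the measures and, for completeness, the
admissible vectors of \cite[Theorem 1.7]{FM}. The second states the two imported theorems
and draws one consequence. The third proves the main result, Theorem \ref{main}. An appendix
shows that the hypothesis on the orbit space can be dropped.

We close the introduction with notation. Let $H<{\rm GL}(k,\RR)$ be closed, with left Haar
measure $dh$. The group $G=\RR^k\rtimes H$ has product $(x,h)(x',h')=(x+hx',hh')$, left Haar
measure $|\det h|^{-1}dx\,dh$ and modular function
\[ \Delta_G(x,h)=\Delta(h):=\Delta_H(h)\,|\det h|^{-1}. \]
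Its left regular representation is $\lambda_G$. Representations are unitary and strongly
continuous, and act on separable spaces. We write $\du$ for the space of row vectors, with
Lebesgue measure $d\lambda(\omega)=d\omega$ and the right action of $H$. Put
$e_\omega(x)=e^{-2\pi i\omega x}$ and $\widehat f(\omega)=\int f(x)e_\omega(x)\,dx$.
The quasiregular representation $\pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x))$ on
$\rL^2(\RR^k)$ acts on Fourier transforms by
\begin{equation}\label{dual}
 (\widehat\pi(x,h)\xi)(\omega)=|\det h|^{1/2}e_\omega(x)\,\xi(\omega h).
\end{equation}
For an $H$-invariant Borel set $U\subset\du$, let $\pi_U$ be its restriction to
$\cH_U=\{f:\widehat f=\chi_U\widehat f\,\}$. For $f,g\in\cH_U$ let
$V_gf(x,h)=\langle f,\pi(x,h)g\rangle$. The vector $g$ is {\bf admissible} if
$V_g:\cH_U\to\rL^2(G)$ is isometric, and {\bf weakly admissible} if it is bounded and
injective.

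\section{Cut-off functions and admissible vectors}

Let $H_\omega$ be the stabilizer of $\omega\in\du$, and let
\[ \Omega=\{\omega\in\du : H_\omega \text{ is compact and } \omega H
 \text{ is locally closed}\}. \]
The space $\Omega/H$ carries the quotient Borel structure, and we identify invariant
functions on $\Omega$ with functions on $\Omega/H$. For a Borel function $u\ge0$, the average
\[ Pu(\omega)=\int_H u(\omega h)\,dh \]
is Borel and invariant. On each orbit $\cO=\omega H\subset\Omega$ it defines a measure
$\mu_\cO(B)=P\chi_B(\omega)$. Everything below is built from the following kind of set.

\begin{defn}
A bounded Borel set $B\subset\du$ is {\bf thin} if there is a compact $C\subset H$ with
\begin{equation}\label{thin}
 \omega\in B,\ \ \omega h\in B\quad\Longrightarrow\quad h\in C .
\end{equation}
In this case $\{t\in H:\gamma t\in B\}$ is relatively compact for every $\gamma\in\du$:
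if it contains $t_0$, it lies in $t_0C$.
\end{defn}

\begin{lemma}\label{cover}
$\Omega$ is a disjoint union of invariant Borel sets $\Omega_n$, $n\ge1$, each containing a
thin set $B_n$ such that $P\chi_{B_n}>1/n$ on $\Omega_n$.
\end{lemma}

\begin{proof}
For an open ball $D\subset\du$ and a compact $C\subset H$, the set
\[ B(D,C)=\{\omega\in D:\ \omega h\notin D \text{ for all } h\in H\setminus C\} \]
is closed in $D$ and thin. If it contains $\omega$, then $H_\omega\subset C$, and
$\omega H\cap D=\omega C\cap D$ is closed in $D$. Hence $B(D,C)\subset\Omega$.

Conversely, let $\omega\in\Omega$. Its orbit is locally compact, so that
$H_\omega\backslash H\to\omega H$ is a homeomorphism \cite[Section 2.6]{Fo}. As $H_\omega$
is compact, the nonempty open set $R=\{h:\omega h\in D\}$ is relatively compact for all
sufficiently small balls $D\ni\omega$. If $C\supset R^{-1}R$, then
$\omega R\subset B(D,C)$, and so $P\chi_{B(D,C)}(\omega)>0$.

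Here it suffices to use rational balls $D$, and sets $C$ from a fixed sequence of compact
sets whose interiors increase to $H$. List the resulting sets $B(D,C)$ as $A_1,A_2,\dots$,
each infinitely often. Let $\Omega_n$ consist of those $\omega$ for which $n$ is the first
index with $P\chi_{A_n}(\omega)>1/n$, and put $B_n=A_n\cap\Omega_n$.
\end{proof}

Define $\varphi_n=\chi_{B_n}/P\chi_{B_n}$ on $\Omega_n$ and $\varphi_n=0$ elsewhere. The sum
$\varphi=\sum_n\varphi_n$ is our {\bf cut-off function}. By construction,
\begin{equation}\label{cut}
 0\le\varphi_n\le n\chi_{B_n},\qquad P\varphi_n=\chi_{\Omega_n},\qquad P\varphi=\chi_\Omega .
\end{equation}
It gives the decomposition of Lebesgue measure in closed form.

\begin{lemma}\label{dec}
\begin{itemize}
\item[(a)] There is a Borel function $\kappa:\Omega\to(0,\infty)$ with
\begin{equation}\label{kappa}
 \kappa(\omega h)=\Delta(h)^{-1}\kappa(\omega)\qquad(\omega\in\Omega,\ h\in H).
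\end{equation}
\item[(b)] Given any such $\kappa$, put $d\beta_\cO=\kappa\,d\mu_\cO$. There is exactly one
measure $\ol$ on $\Omega/H$ with
\begin{equation}\label{disint}
 \int_\Omega u\,d\lambda=\int_{\Omega/H}\int_\cO u\,d\beta_\cO\,d\ol(\cO)
\end{equation}
for all Borel functions $u\ge0$. It is $\sigma$-finite, and an invariant Borel set
$W\subset\Omega$ is $\lambda$-null iff $W/H$ is $\ol$-null.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) take $\kappa(\omega)=\int_H\varphi(\omega t)\Delta(t)\,dt$. This is positive, and it
is finite because each $B_n$ is thin. Left invariance of $dt$ gives (\ref{kappa}).

In (b), the choice $u=\chi_W\varphi/\kappa$ forces
\[ \ol(W/H)=\int_W\frac{\varphi}{\kappa}\,d\lambda . \]
With this definition, the right side of (\ref{disint}) equals
\begin{align*}
 \int_\Omega\frac{\varphi}{\kappa}\,P(\kappa u)\,d\lambda
 &=\int_H\int_\Omega\varphi(\omega)\,u(\omega h)\,\Delta(h)^{-1}\,d\omega\,dh\\
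 &=\int_\Omega u(\omega)\int_H\varphi(\omega h^{-1})\,\Delta_H(h)^{-1}\,dh\,d\omega
 =\int_\Omega u\,P\varphi\,d\lambda=\int_\Omega u\,d\lambda .
\end{align*}
For a strictly positive integrable $u$, the function $P(\kappa u)$ is strictly positive and
$\ol$-integrable, so $\ol$ is $\sigma$-finite. For the last assertion take $u=\chi_W$.
\end{proof}

From now on $\kappa$ is an arbitrary function as in (a), with the convention $\kappa=1$ if
$G$ is unimodular, and $\beta_\cO$ and $\ol$ are the associated measures.

\begin{rem}\label{leb}
In \cite{FM} the set $U$ and the function $\kappa$ are only Lebesgue measurable. This gives
nothing more. Let $u\ge0$ be invariant and Lebesgue measurable on $\Omega$, and let $u'\ge0$
be a Borel function equal to $u$ outside a Borel null set $Z$. By Tonelli's theorem the
invariant Borel set $\{P\chi_Z>0\}$ is null. Outside it, $u$ equals the invariant Borel
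function $P(\varphi u')$. Apply this to $\chi_U$ and to the quotient of two solutions of
(\ref{kappa}). In view of the uniqueness of $\ol$, our setting covers every choice of
$(\ol,\kappa)$ in \cite{FM}, up to an invariant null set.
\end{rem}

Following \cite{FM}, we write
\[ T_H(\widehat g)(\cO)=\|\widehat g\|_{\rL^2(\cO,\mu_\cO)},\qquad
   S_H(\widehat g)(\cO)=\|\widehat g\|_{\rL^2(\cO,\beta_\cO)} . \]
The concrete results on admissible vectors now take a few lines.

\begin{thm}\label{adm}
Let $U\subset\Omega$ be an invariant Borel set.
\begin{itemize}
\item[(a)] A vector $g\in\cH_U$ is admissible iff $T_H(\widehat g)=1$ a.e.\ on $U$. It is
weakly admissible iff $T_H(\widehat g)$ is essentially bounded and a.e.\ positive on $U$.
\item[(b)] Weakly admissible vectors always exist. Admissible vectors exist iff $G$ is
non-unimodular or $\ol(U/H)<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
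By (\ref{dual}), $V_gf(\cdot,h)$ is the inverse Fourier transform of the integrable function
$\omega\mapsto|\det h|^{1/2}\widehat f(\omega)\overline{\widehat g(\omega h)}$. The Euclidean
Plancherel formula and integration over $H$ give the familiar identity
\[ \|V_gf\|_2^2=\int_U|\widehat f|^2\,P(|\widehat g|^2)\,d\lambda\ \in[0,\infty], \]
which implies (a).

For (b) we look for $\widehat g=u^{1/2}$, with $u\ge0$ integrable and zero outside $U$. The
functions $u_n=\chi_U\varphi_n$ are integrable by (\ref{cut}). Hence
$u=\sum_n2^{-n}(1+\|u_n\|_1)^{-1}u_n$ yields a weakly admissible vector.

If $G$ is unimodular, then (\ref{disint}) shows that every solution $u\ge 0$ of $Pu=\chi_U$
a.e.\ has integral $\ol(U/H)$, and $\chi_U\varphi$ is a solution. If $G$ is not unimodular,
put $u_n^h(\omega)=\Delta_H(h)u_n(\omega h)$. Then $Pu_n^h=Pu_n$ and
$\|u_n^h\|_1=\Delta(h)\|u_n\|_1$. Choose $h_n$ with $\Delta(h_n)\|u_n\|_1\le2^{-n}$, and take
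$u=\sum_nu_n^{h_n}$.
\end{proof}

\section{Plancherel measure and spectral projections}

The dual $\widehat G$ carries the Mackey Borel structure. That is, one takes the irreducible
representations on a fixed Hilbert space of each dimension, with the $\sigma$-algebra
generated by the matrix coefficients, and passes to equivalence classes. For $F\in\rL^1(G)$
let $\sigma(F)=\int_GF(y)\sigma(y)\,dy$. We write $[A]$ for the closure of an operator and
$\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm. The following theorem defines the objects
we want to compute; see \cite[Theorem 5 and its Corollary 1]{DM} and, for unimodular groups,
\cite[18.8]{Di}.

\begin{thm}\label{planch}
Let $\lambda_G$ be type I. There are a standard $\sigma$-finite measure $\nu$ on $\widehat G$
and a measurable field of injective positive selfadjoint operators $K_\sigma$ on the
representation spaces $\cH_\sigma$ such that:
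\begin{itemize}
\item[(i)] For almost every $\sigma$ and all $(x,h)\in G$, we have
$\sigma(x,h)K_\sigma\sigma(x,h)^*=\Delta(h)^{-1}K_\sigma$.
\item[(ii)] The map $F\mapsto([\sigma(F)K_\sigma^{1/2}])_\sigma$ on $\rL^1(G)\cap\rL^2(G)$
extends to a unitary operator from $\rL^2(G)$ onto the direct integral, with respect to $\nu$,
of the spaces of Hilbert--Schmidt operators on the $\cH_\sigma$.
\end{itemize}
For unimodular $G$ one takes $K_\sigma={\rm Id}$, and then $\nu$ is unique.
\end{thm}

Any measurable realization of the classes $\sigma$ may be used here \cite[8.2]{Di}. We call
$(\nu,(K_\sigma))$ a {\bf Plancherel pair}. It consists of a Plancherel measure and its
Duflo--Moore operators. If $c:\widehat G\to(0,\infty)$ is measurable, then
$(c\nu,(c(\sigma)^{-1}K_\sigma))$ again satisfies (i) and (ii).

For any representation $\sigma$ of $G$, Stone's theorem gives a projection-valued measure
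$E_\sigma$ on $\du$ with
\[ \sigma(x,1)=\int e_\omega(x)\,dE_\sigma(\omega),\qquad
 \sigma(0,h)E_\sigma(B)\sigma(0,h)^*=E_\sigma(Bh^{-1}). \]
Our second import is Mackey's theorem for a single orbit; see \cite[Theorem 8.1]{Ma} and also
\cite[Chapter 6]{Fo}.

\begin{thm}\label{mackey}
Let $\gamma\in\Omega$. Up to equivalence, the irreducible representations $\sigma$ of $G$ with
$E_\sigma(\gamma H)={\rm Id}$ are exactly the representations
${\rm Ind}_{\RR^k\rtimes H_\gamma}^G(e_\gamma\times\tau)$ with $\tau\in\widehat{H_\gamma}$.
\end{thm}

We realize the induced representation on the Borel functions $\xi:H\to\cH_\tau$ satisfying
$\xi(lt)=\tau(l)\xi(t)$ for $l\in H_\gamma$, with
\begin{equation}\label{ind}
 \|\xi\|^2=\int_H\|\xi(t)\|^2\kappa(\gamma t)\,dt<\infty,\qquad
 (\sigma(x,h)\xi)(t)=|\det h|^{1/2}e_{\gamma t}(x)\,\xi(th).
\end{equation}
Multiplication by $(\kappa(\gamma)|\det t|)^{1/2}$ carries this to the usual realization with
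right Haar measure. The projection $E_\sigma(B)$ is multiplication by $\chi_B(\gamma t)$.

We shall use the Plancherel formula in the following localized form.

\begin{lemma}\label{local}
Let $(\nu,(K_\sigma))$ be a Plancherel pair, let $B\subset\du$ be Borel, and let
$F\in\rL^1(G)\cap\rL^2(G)$. With $\widetilde F(\omega,h)=\int F(x,h)e_\omega(x)\,dx$, we have
\[ \int_{\widehat G}\big\|[E_\sigma(B)\sigma(F)E_\sigma(B)K_\sigma^{1/2}]\big\|_{\rm HS}^2\,
 d\nu(\sigma)=\int_H\int_B\chi_B(\omega h)\,|\widetilde F(\omega,h)|^2\,d\omega\,
 \frac{dh}{|\det h|} . \]
\end{lemma}

\begin{proof}
Let $\RR^k\times\RR^k$ act unitarily on $\rL^2(G)$ by $F_{y,z}(x,h)=F(x-y-hz,h)$, and let
$\Pi$ be the spectral projection of this action for the set $B\times B$. We compute
$\|\Pi F\|^2$ twice.

The action multiplies $\widetilde F$ by $e_\omega(y)e_{\omega h}(z)$. So $\Pi$ multiplies it by
$\chi_B(\omega)\chi_B(\omega h)$, which gives the right side. On the other hand
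$\sigma(F_{y,z})=\sigma(y,1)\sigma(F)\sigma(z,1)$. By Theorem \ref{planch}(i), $K_\sigma$
commutes with $\sigma(z,1)$, and hence with $E_\sigma(B)$. On Plancherel transforms the action
is therefore $A_\sigma\mapsto\sigma(y,1)A_\sigma\sigma(z,1)$, and $\Pi$ is
$A_\sigma\mapsto E_\sigma(B)A_\sigma E_\sigma(B)$. This gives the left side.
\end{proof}

\section{Concrete and abstract Plancherel data}

In this section we use that $\Omega/H$ is a standard Borel space. Under the hypothesis of
\cite{FM} that $\du/H$ is standard, this is immediate, since $\Omega$ is Borel.
Proposition \ref{standard} shows that it is always true.

For an orbit $\cO=\gamma H\subset\Omega$, let $\sigma_\cO$ be the representation on
$\rL^2(\cO,\beta_\cO)$ given by formula (\ref{dual}). This is the case $\tau=1$ of (\ref{ind}),
so $\sigma_\cO$ is irreducible. Its spectral measure is concentrated on $\cO$, and hence
\[ \Phi:\Omega/H\to\widehat G,\qquad \cO\mapsto\sigma_\cO , \]
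is injective. Let $\Sigma$ be its image.

We now introduce the operators on which the proof rests. For a thin set $B\subset\Omega$, with
$C$ as in (\ref{thin}), and a representation $\sigma$ of $G$, let
\[ Q_B(\sigma)=\int_C|\det h|^{-1/2}\,E_\sigma(B)\,\sigma(0,h)\,E_\sigma(B)\,dh . \]

\begin{lemma}\label{rank}
If $\sigma\in\widehat G\setminus\Sigma$, then $Q_B(\sigma)=0$. For $\cO\in\Omega/H$ and
$\xi\in\rL^2(\cO,\beta_\cO)$,
\[ Q_B(\sigma_\cO)\,\xi=\Big(\int_B\xi\,d\mu_\cO\Big)\,\chi_B . \]
\end{lemma}

\begin{proof}
Let $\sigma$ be irreducible. If $E_\sigma(\Omega)=0$, then $\sigma\notin\Sigma$ and
$Q_B(\sigma)=0$. Otherwise, by Schur's lemma, $W/H\mapsto E_\sigma(W)$ is a nonzero measure with
values in $\{0,{\rm Id}\}$ on the standard space $\Omega/H$. It is thus concentrated at a single
orbit $\gamma H$, and by Theorem \ref{mackey} we may take $\sigma$ in the form (\ref{ind}).
Using (\ref{thin}) and substituting $s=th$, we find
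\[ (Q_B(\sigma)\xi)(t)=\chi_B(\gamma t)\int_C\chi_B(\gamma th)\,\xi(th)\,dh
 =\chi_B(\gamma t)\,v,\qquad v=\int_H\chi_B(\gamma s)\,\xi(s)\,ds . \]
The last integral converges, as it extends over a relatively compact set. The substitution
$s\mapsto ls$ shows that $\tau(l)v=v$ for all $l\in H_\gamma$. Since $\tau$ is irreducible,
$v=0$ unless $\tau=1$. For $\tau=1$ we have the stated formula.
\end{proof}

The lemma first identifies the Borel structures, with no exceptional set.

\begin{prop}\label{borel}
The set $\Sigma$ is Borel in $\widehat G$, and $\Phi:\Omega/H\to\Sigma$ is a Borel isomorphism.
In particular $\Sigma$ is standard. For each invariant Borel set $U\subset\Omega$, the map
$f\mapsto(\widehat f|_\cO)_\cO$ is a unitary equivalence
\begin{equation}\label{dirint}
 \pi_U\simeq\int_{U/H}^\oplus\sigma_\cO\,d\ol(\cO).
\end{equation}
\end{prop}

\begin{proof}
For representations on a fixed Hilbert space, the matrix entries of $\int u\,dE_\sigma$ are
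Borel functions of $\sigma$. Indeed, this holds for $u=\widehat\alpha$ with $\alpha$ a Schwartz
function, when the operator is $\int\alpha(x)\sigma(x,1)\,dx$, and it extends to all bounded
Borel $u$ by the monotone class theorem. So the matrix entries of $Q_B(\sigma)$ are Borel too.
For an invariant Borel set $W\subset\Omega$, Lemmas \ref{cover} and \ref{rank} give
\[ \Phi(W/H)=\bigcup_n\{\sigma\in\widehat G:\ Q_{B_n\cap W}(\sigma)\ne0\}. \]
Hence $\Sigma$ and $\Phi^{-1}$ are Borel.

Next let $(y_j)$ be a dense sequence in $G$. Each $\varphi|_\cO$ is a nonzero vector of
$\rL^2(\cO,\beta_\cO)$. By irreducibility the vectors
$\xi_j(\cO)=\sigma_\cO(y_j)(\varphi|_\cO)$ are total. The functions
$\cO\mapsto\langle\sigma_\cO(y)\xi_i(\cO),\xi_j(\cO)\rangle$ are Borel by Fubini's theorem.
Gram--Schmidt orthonormalization therefore gives bases in which the dimension and the matrix
coefficients of $\sigma_\cO$ are Borel in $\cO$. Thus $(\sigma_\cO)$ is a measurable field, and
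$\Phi$ is Borel.

Finally, $f\mapsto(\widehat f|_\cO)_\cO$ is an isometric intertwining operator by
(\ref{disint}) and (\ref{dual}). Since $\varphi_n\in\rL^2(\du)$, its range contains
$\chi_{W/H}\,\xi_j$ for all $j,n$ and all invariant Borel sets $W\subset U\cap\Omega_n$. A field
orthogonal to all of these vanishes almost everywhere, so the operator is onto.
\end{proof}

The same lemma also identifies the measures. Together with Proposition \ref{borel} and
Remark \ref{leb}, the next theorem contains \cite[Theorem 3.3]{FM}.

\begin{thm}\label{main}
Let $\lambda_G$ be type I, and let $\cK_\cO$ be multiplication by $\kappa$ on
$\rL^2(\cO,\beta_\cO)$. Then $G$ has a Plancherel pair $(\nu_G,(K_\sigma))$ with
\begin{equation}\label{goal}
 \nu_G|_\Sigma=\Phi_*\ol,\qquad K_{\sigma_\cO}=\cK_\cO\quad(\cO\in\Omega/H).
\end{equation}
For unimodular $G$ it is the pair with $K_\sigma={\rm Id}$.

Consequently, for each invariant Borel set $U\subset\Omega$, the assignment
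$\eta_{\sigma_\cO}=\widehat g|_\cO$ is a unitary equivalence $g\mapsto\eta$ of $\pi_U$ with
$\int^\oplus_{\Phi(U/H)}\sigma\,d\nu_G(\sigma)$, and for almost all $\sigma=\sigma_\cO$,
\begin{equation}\label{ST}
 S_H(\widehat g)(\cO)=\|\eta_\sigma\|,\qquad
 T_H(\widehat g)(\cO)=\|K_\sigma^{-1/2}\eta_\sigma\| .
\end{equation}
The last norm is read as $\infty$ outside the domain of $K_\sigma^{-1/2}$. Thus $g$ is admissible
iff $\|K_\sigma^{-1/2}\eta_\sigma\|=1$ for $\nu_G$-almost all $\sigma\in\Phi(U/H)$, and
admissible vectors exist iff $G$ is non-unimodular or $\nu_G(\Phi(U/H))<\infty$.
\end{thm}

\begin{proof}
Start with any Plancherel pair $(\nu,(K_\sigma))$. Use the realization $\sigma_\cO$ on $\Sigma$,
and regard $\nu|_\Sigma$ as a measure on $\Omega/H$ by Proposition \ref{borel}.

By (\ref{kappa}), $\cK_\cO$ obeys the relation in Theorem \ref{planch}(i). For almost every
$\cO$, the unitaries $K_{\sigma_\cO}^{it}\cK_\cO^{-it}$, $t\in\RR$, therefore commute with
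$\sigma_\cO$. They are scalars by Schur's lemma, and so form a continuous character of $\RR$.
This means that
\[ K_{\sigma_\cO}=c(\cO)\,\cK_\cO\qquad\text{for some } c(\cO)\in(0,\infty) \]
(compare \cite[Lemma 1]{DM}). We claim that $c$ is $\nu$-measurable and that $c\nu=\ol$.

Fix $n$ and an invariant Borel set $W\subset\Omega_n$. Put $B=B_n\cap W$, with $C$ as in
(\ref{thin}). Choose a Schwartz function $\alpha$ with $\widehat\alpha=1$ on the bounded set $B$,
and let
\[ F(x,h)=\alpha(x)\,|\det h|^{1/2}\chi_C(h). \]
Then $F\in\rL^1(G)\cap\rL^2(G)$ and $E_\sigma(B)\sigma(F)E_\sigma(B)=Q_B(\sigma)$.
Lemma \ref{local}, (\ref{thin}) and (\ref{disint}) give
\begin{equation}\label{key}
 \int_{\widehat G}\big\|[Q_B(\sigma)K_\sigma^{1/2}]\big\|_{\rm HS}^2\,d\nu(\sigma)
 =\int_BP\chi_B\,d\lambda=\int_{\Omega/H}\mu_\cO(B)\,\beta_\cO(B)\,d\ol(\cO).
\end{equation}
By Lemma \ref{rank} the integrand on the left vanishes outside $\Sigma$, whereas
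\[ Q_B(\sigma_\cO)\,\cK_\cO^{1/2}\xi=\langle\xi,\kappa^{-1/2}\chi_B\rangle\,\chi_B
 \qquad(\xi\in{\rm dom}\,\cK_\cO^{1/2}). \]
In $\rL^2(\cO,\beta_\cO)$ we have $\|\kappa^{-1/2}\chi_B\|^2=\mu_\cO(B)$ and
$\|\chi_B\|^2=\beta_\cO(B)$. So the integrand at $\sigma_\cO$ is
$c(\cO)\mu_\cO(B)\beta_\cO(B)$. The Borel function $w(\cO)=\mu_\cO(B_n)\beta_\cO(B_n)$ is
positive and finite on $\Omega_n/H$, by Lemma \ref{cover} and thinness. Taking $W=\Omega_n$ we
see that $c$ is measurable there. For general $W$, equation (\ref{key}) reads
\[ \int_{W/H}w\,c\,d\nu=\int_{W/H}w\,d\ol . \]
Thus $wc\,\nu=w\,\ol$ as measures on $\Omega_n/H$, and division by $w$ proves the claim.

Extend $c$ by $1$ to all of $\widehat G$. The pair $(c\nu,(c(\sigma)^{-1}K_\sigma))$ satisfies
(\ref{goal}), after changing the operators on a null set. If $G$ is unimodular, then
$K_\sigma={\rm Id}$ and $\kappa=1$, so $c=1$ and no rescaling takes place.

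The equivalence is now (\ref{dirint}). The equations (\ref{ST}) restate the definitions of $S_H$
and $T_H$, because $\kappa^{-1}d\beta_\cO=d\mu_\cO$. They turn Theorem \ref{adm} into the final
assertions, which are the abstract admissibility conditions of \cite[Theorem 2.3]{FM}.
\end{proof}

\section*{Concluding remarks}

The proof of (\ref{goal}) makes no use of wavelets: Theorem \ref{adm} enters only in the last
sentence above. The Plancherel data are thus computed independently of the two admissibility
conditions which they serve to compare. In \cite{FM} both conditions are needed as input.

The type I assumption is used only to provide a Plancherel pair, so Section 1, Lemma \ref{rank}
and Proposition \ref{borel} hold for every closed $H$. Like the theorem of \cite{FM}, our result
says nothing about orbits that are not locally closed. In particular it has no bearing on the
conjecture at the end of that paper.

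\appendix
\section{The set $\Omega$ and its orbit space}

The following proposition is needed only if $\du/H$ is not assumed to be standard.

\begin{prop}\label{standard}
$\Omega/H$ is a standard Borel space.
\end{prop}

\begin{proof}
The sets $A_n$ in the proof of Lemma \ref{cover} are $\sigma$-compact. Hence
$\Omega=\bigcup_jL_jH$ for a sequence of compact thin sets $L_j$. Let $C_j$ belong to $L_j$ as in
(\ref{thin}). For $\omega\in L_j$, the set $\omega H\cap L_j=\omega C_j\cap L_j$ is compact, so
it has a least element for the lexicographic order $\prec$. The set $M_j$ of these least elements
is Borel, because $L_j\setminus M_j$ is the projection of the $\sigma$-compact set
\[ \{(\omega,h)\in L_j\times C_j:\ \omega h\in L_j,\ \omega h\prec\omega\}. \]
Therefore $M=\bigcup_j\big(M_j\setminus\bigcup_{i<j}L_iH\big)$ is Borel, and the quotient map
restricts to a Borel bijection $M\to\Omega/H$. If $N\subset M$ is Borel, then $NH$ and
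$(M\setminus N)H$ are complementary analytic subsets of $\Omega$, hence Borel by Suslin's theorem.
So the inverse map is Borel as well.
\end{proof}

The appendix of the preprint \cite{FM} asserts that $\Omega$ is open, and this is how Glimm's
theorem is brought to bear there. We have avoided the assertion because it can fail.

\begin{ex}
Identify $\widehat{\RR^3}$ with the real binary quadratic forms, and let $H<{\rm GL}(3,\ZZ)$ be
the image of ${\rm SL}(2,\ZZ)$ acting by substitution. The orbit of $X^2-Y^2$ lies in $\ZZ^3$, so
it is closed. The stabilizer permutes the four primitive integer zeros $(\pm1,\pm1)$, so it is
finite. Hence $X^2-Y^2\in\Omega$. This form is the limit of the forms $X^2-\frac{n}{n+1}Y^2$,
$n\ge1$. The $n$-th of these is fixed by
\[ \begin{pmatrix}2n+1&2n\\2n+2&2n+1\end{pmatrix}\in{\rm SL}(2,\ZZ), \]
which has infinite order. So none of them lies in $\Omega$.
\end{ex}

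\end{document}
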